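\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\it Proof.\quad}}{\hfill$\square$\medskip}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Push}{Push}

\begin{document}

\begin{center}
{\bf \Large Distorted Injections of Mapping Class Groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $S$ be a closed, connected, oriented surface of genus $g$ with a set $P$ of $n$ marked points, and let $E_k$ be the $k$-fold iterated exponential function. We show that an injective homomorphism between mapping class groups need not be a quasi-isometric embedding, and that no fixed tower of exponentials bounds the distortion of such homomorphisms. If $g \geq 1$ and $n \geq 2$, or $g=0$ and $n \geq 4$, then for every $k\geq 1$ a finite index subgroup of $\Mod(S,P)$ embeds in another mapping class group with distortion exactly $E_k$. For surfaces with one boundary component and at least three marked points, we realize the same distortion on the whole pure mapping class group. This includes the pure braid groups. We also show that the injections of mapping class groups of once-marked surfaces constructed by Aramayona, Leininger and Souto have exactly exponential distortion.
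\end{abstract}

\section{Introduction}

Let $S$ be a closed, connected, oriented surface of genus $g$, and let $P \subset S$ be a set of $n$ marked points. The \textit{mapping class group} $\Mod(S,P)$ consists of the isotopy classes, relative to $P$, of orientation preserving homeomorphisms that preserve $P$. The \textit{pure} mapping class group $\PMod(S,P)$ is the subgroup fixing every point of $P$. For a compact surface $F$ with boundary and marked points, $\Mod(F)$ and $\PMod(F)$ are defined in the same way, with the boundary fixed pointwise.

We write $|h|$ for word length with respect to a fixed finite generating set. The \textit{distortion} of an injective homomorphism $\phi : K \rightarrow G$ of finitely generated groups is the function
\[ \delta_\phi(N) = \max \{\, |h| : h \in K,\ |\phi(h)| \leq N \,\}. \]
We write $f \preceq f'$ if $f(N) \leq C f'(CN+C) + CN + C$ for some constant $C$, and $f \simeq f'$ if $f \preceq f' \preceq f$. The class of $\delta_\phi$ does not depend on the generating sets. It does not change when $\phi$ is restricted to a finite index subgroup or followed by a homomorphism that is a quasi-isometric embedding. The homomorphism $\phi$ is itself a quasi-isometric embedding exactly when $\delta_\phi(N) \preceq N$. Set $E_0(N) = N$ and $E_{k+1}(N) = e^{E_k(N)}$.

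Is every injective homomorphism between mapping class groups a quasi-isometric embedding? We answer this question in the negative with the following results.

\begin{theorem} \label{theorem1}
Suppose that $g \geq 1$ and $n \geq 2$, or that $g=0$ and $n \geq 4$. For every $k \geq 1$ there are a finite index subgroup $K$ of $\Mod(S,P)$ and an injective homomorphism $\phi : K \rightarrow \Mod(S',P')$ with $\delta_\phi \simeq E_k$. If $g \geq 1$, then $S'$ has genus $2^k(g-1)+1$ and $|P'| = 2^k(n-1)+1$. If $g=0$, then $S'$ is a sphere and $|P'| = 2^k(n-3)+3$.
\end{theorem}

\begin{theorem} \label{theorem2}
Suppose that $F$ is a compact, connected, oriented surface of any genus with one boundary component and at least three marked points. For every $k \geq 1$ there is an injective homomorphism from $\PMod(F)$ to the mapping class group of a closed surface with marked points whose distortion is $\simeq E_k$.
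\end{theorem}

\begin{theorem} \label{theorem3}
Suppose that $n \geq 1$ and $2g+n \geq 4$. Then $\PMod(S,P)$ has an injective homomorphism to a mapping class group with distortion $\simeq E_1$. For $n=1$ one can take the homomorphism $\Mod(S,p) \rightarrow \Mod(\tilde S,\tilde p)$ that \cite{ALS} associates to any nontrivial finite characteristic cover $\tilde S \rightarrow S$.
\end{theorem}

\begin{coroll} \label{corollary4}
Suppose that $(S,P)$ is as in Theorem \ref{theorem1}, or that $g=2$ and $n=0$. For every $k \geq 1$, a finite index subgroup of $\Mod(S,P)$ embeds with distortion $\simeq E_k$ in the mapping class group of a closed surface without marked points.
\end{coroll}

Section 2 estimates the word length of point pushing maps. It also treats the homomorphisms obtained by lifting to a cover and marking only one preimage of one marked point, and it ends with the proof of Theorem \ref{theorem3}. In Section 3 we compose such homomorphisms along a tower of double covers, and we obtain Theorem \ref{theorem1} and Corollary \ref{corollary4}. Section 4 passes from a finite index subgroup to the whole pure mapping class group and proves Theorem \ref{theorem2}.

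Injections that come from subsurface inclusions are quasi-isometric embeddings by the work of Masur and Minsky \cite{MM}, and so are those that come from orbifold covers, by Rafi and Schleimer \cite{RS}. For rigidity of injections when the target is not much larger than the source, see \cite{IMc}, \cite{Sh}, \cite{AS}. The closest earlier work is that of Aramayona, Leininger and Souto \cite{ALS}. They introduced the lift with one marked preimage, proved that it is injective, and showed that it can send a pseudo-Anosov class to a multitwist. We know of no earlier example of a distorted injection between mapping class groups.

Distorted subgroups of other kinds are known. Point pushing subgroups are exponentially distorted, by Broaddus, Farb and Putman \cite{BFP}, and Bridson \cite{Br} found finitely presented subgroups with unsolvable membership problem. We shorten a point push by conjugation as in \cite{BFP}. The idea of stacking conjugations to obtain iterated exponentials appears, for hyperbolic groups, in \cite{Mit} and \cite{BBD}.

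\section{Properties of Point Pushing Maps and One-Point Lifts}

Throughout the paper $i(\cdot,\cdot)$ is the geometric intersection number, and $O(N)$ denotes a quantity bounded by $CN+C$ with $C$ independent of $N$. Our reference for standard facts is \cite{FM}.

Let $p \in P$. Put $Q = P \setminus \{p\}$, $X = S \setminus Q$ and $\pi = \pi_1(X,p)$, and assume that $\chi(X)<0$. Let $\Mod(S,Q,p)$ be the stabilizer of $p$ in $\Mod(S,P)$. It acts faithfully on $\pi$ and fits into the Birman exact sequence
\[ 1 \longrightarrow \pi \longrightarrow \Mod(S,Q,p) \longrightarrow \Mod(S,Q) \longrightarrow 1 . \]
We denote the image of $w \in \pi$ by $\Push(w)$, or by $\Push_p(w)$ when the point has to be named. We normalize so that $\Push(w)$ acts on $\pi$ by $y \mapsto wyw^{-1}$. Thus
\begin{equation} \label{conj}
h \Push(w) h^{-1} = \Push(h_* w) \qquad \text{for } h \in \Mod(S,Q,p).
\end{equation}
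If $w$ lies in a subsurface, then $\Push(w)$ is supported in that subsurface.

Let $Y$ be a sphere with three holes, each of which is a boundary circle or a puncture. Give the interior of $Y$ its complete hyperbolic metric of finite area. For an interior point $p$ and $w \in \pi_1(Y,p)$, let $\ell(w)$ be the length of the closed geodesic freely homotopic to $w$, with $\ell(w)=0$ if $w$ is trivial or peripheral. The first lemma is a quantitative special case of the relation between loops and their pushes studied by Kra \cite{Kra}.

\begin{lemma} \label{slopes}
Suppose that $c_1, c_2$ are simple closed curves in $Y \setminus \{p\}$ with $i(c_1,c_2)=2$. For every $w \in \pi_1(Y,p)$ there are $r,s \in \{1,2\}$ such that
\[ i(\Push(w)c_r, c_s) \geq e^{\ell(w)/2}. \]
\end{lemma}

\begin{proof}
The interior of $Y \setminus \{p\}$ is a sphere with four punctures. Its essential nonperipheral simple closed curves correspond to the primitive vectors $\pm v \in \mathbb{Z}^2$, with $i(v,v') = 2|\det(v,v')|$. We may assume that $c_1,c_2$ correspond to the standard basis. The action on these vectors identifies the pure mapping class group of the four-punctured sphere with the level two subgroup $\Lambda$ of $PSL_2(\mathbb{Z})$.

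The pure mapping class group of a three-punctured sphere is trivial, so $\Push$ gives an isomorphism $\rho : \pi_1(Y,p) \rightarrow \Lambda$. The push around a hole of $Y$ is a Dehn twist, so $\rho$ takes the three peripheral classes to the three cusps of $\mathbb{H}^2/\Lambda$. Hence $\rho$ is induced by a homeomorphism from the interior of $Y$ to $\mathbb{H}^2/\Lambda$, and
\[ |\mathrm{tr}\, \rho(w)| = 2\cosh(\ell(w)/2) \geq e^{\ell(w)/2}. \]
The numbers $i(\Push(w)c_1,c_2)$ and $i(\Push(w)c_2,c_1)$ are twice the absolute values of the diagonal entries of $\rho(w)$. So one of them is at least $|\mathrm{tr}\, \rho(w)|$.
\end{proof}

\begin{lemma} \label{long}
Suppose that $Y$ is a $\pi_1$-injective subsurface of $X$ with $p$ in its interior. There is a constant $C$ such that
\[ \ell(w) \leq C\, |\Push(w)| + C \qquad \text{for all } w \in \pi_1(Y,p), \]
where the word length is taken in $\Mod(S,P)$.
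\end{lemma}

\begin{proof}
Choose $c_1,c_2$ as in Lemma \ref{slopes}. No boundary circle of $Y$ bounds a disk in $S \setminus P$. By the bigon criterion, curves in $Y \setminus \{p\}$ therefore have the same intersection numbers there as in $S \setminus P$.

Fix a complete hyperbolic metric of finite area on $S \setminus P$. Each generator of $\Mod(S,P)$ has a quasiconformal representative. By Wolpert's lemma it multiplies the lengths of closed geodesics by at most a constant. So $h(c_r)$ has length at most $e^{O(|h|)}$ for every $h \in \Mod(S,P)$. By the collar lemma, the number of times a closed geodesic crosses $c_s$ is at most a constant times its length. Hence $i(h(c_r),c_s) \leq e^{O(|h|)}$. Now take $h = \Push(w)$ and apply Lemma \ref{slopes}.
\end{proof}

Let $\kappa : \tilde S \rightarrow S$ be a connected, finite, regular branched cover whose branch values lie in $Q$. Choose $\tilde p \in \kappa^{-1}(p)$ and put
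\[ \tilde Q = \kappa^{-1}(Q), \qquad \tilde P = \tilde Q \cup \{\tilde p\}, \qquad \tilde\pi = \pi_1(\tilde S \setminus \tilde Q, \tilde p). \]
We regard $\tilde\pi$ as a normal subgroup of finite index in $\pi$. Its stabilizer $L$ in $\Mod(S,Q,p)$ has finite index in $\Mod(S,P)$ and contains $\Push(\pi)$. A homeomorphism representing an element of $L$ has a unique lift that fixes $\tilde p$. Isotopies lift as well, so we get a homomorphism
\[ \lambda : L \rightarrow \Mod(\tilde S, \tilde Q, \tilde p) \leq \Mod(\tilde S, \tilde P). \]
We call $\lambda$ the {\bf one-point lift} along $\kappa$ at $p$. The other preimages of $p$ are not marked. For $Q = \emptyset$ this construction and the next lemma are due to \cite{ALS}, and the proof in general is the same.

\begin{lemma} \label{injective}
The one-point lift $\lambda$ is injective, and $\lambda(\Push_p(w)) = \Push_{\tilde p}(w)$ for all $w \in \tilde\pi$.
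\end{lemma}

\begin{proof}
The automorphism of $\tilde\pi$ induced by $\lambda(h)$ is the restriction of $h_*$. The action on $\tilde \pi$ is faithful, so the formula follows. Suppose that $\lambda(h)=1$, and let $d$ be the degree of $\kappa$. Then $h_*(y)^d = y^d$ for all $y \in \pi$. Roots in $\pi$ are unique, so $h_*$ is the identity and $h=1$.
\end{proof}

We use the following known result on regular covers. The first part is due to Birman and Hilden \cite{BH} and to Maclachlan and Harvey \cite{MH}. The second part is due to Rafi and Schleimer \cite{RS}.

\begin{theorem} \label{covers}
Suppose that $\kappa : \tilde S \rightarrow S$ is a finite regular branched cover with deck group $\Delta$, that its branch values lie in the finite set $Q$, and that $\chi(S \setminus Q)<0$. Let $R = \kappa^{-1}(Q)$. If every point of $Q$ is a branch value and $\tilde S$ has genus at least two, we also allow $R = \emptyset$.

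(i) The classes of lifts of homeomorphisms of $(S,Q)$ form the normalizer $N(\Delta)$ of $\Delta$ in $\Mod(\tilde S,R)$. Projection identifies $N(\Delta)/\Delta$ with a finite index subgroup of $\Mod(S,Q)$.

(ii) The inclusion of $N(\Delta)$ in $\Mod(\tilde S,R)$ is a quasi-isometric embedding.
\end{theorem}

\begin{lemma} \label{upper}
Suppose that $\lambda$ is a one-point lift. There is a constant $C$ such that $|h| \leq e^{C|\lambda(h)|+C}$ for all $h \in L$.
\end{lemma}

\begin{proof}
Let $|\lambda(h)| = N$, and let $\bar h \in \Mod(S,Q)$ be obtained from $h$ by forgetting $p$. Forgetting $\tilde p$ turns $\lambda(h)$ into a lift of $\bar h$ of length $O(N)$. By Theorem \ref{covers}, $|\bar h| = O(N)$.

The image of $L$ in $\Mod(S,Q)$ has finite index. So $\bar h$ is a word of length $O(N)$ in the images of the generators of $L$, and there is $h' \in L$ with $|h'| = O(N)$ and $h = \Push(w)h'$ for some $w \in \pi$. After multiplying $h'$ by one of finitely many pushes, we may assume that $w \in \tilde\pi$. By Lemma \ref{injective},
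\[ |\Push_{\tilde p}(w)| = |\lambda(h)\lambda(h')^{-1}| = O(N). \]
Each generator of $\Mod(\tilde S,\tilde Q,\tilde p)$ multiplies word length in $\tilde\pi$ by at most a constant. Hence, for each fixed $y \in \tilde\pi$, the element $wyw^{-1}$ has length at most $e^{O(N)}$ in $\tilde\pi$.

Let $\tilde\pi$ act faithfully and convex cocompactly on $\mathbb{H}^2$, and fix a base point $o$. Choose $y_1,y_2 \in \tilde\pi$ whose axes have no common end point. For every point $\xi$, one of the two axes is at distance at least $d(o,\xi)-C_1$ from $\xi$, where $C_1$ is a constant. Also, $y_j$ moves a point by at least twice its distance from the axis of $y_j$, minus a constant. Taking $\xi = w^{-1}o$ gives
\[ d(o,wo) \leq \max_{j=1,2}\, d(o, w y_j w^{-1} o) + C_2 \]
for a constant $C_2$. The orbit map is a quasi-isometric embedding, so $w$ has length at most $e^{O(N)}$ in $\tilde\pi$. Therefore $|h| \leq |\Push(w)| + |h'| \leq e^{O(N)}$.
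\end{proof}

\begin{theorem} \label{exponential}
Suppose that $\kappa$ has degree at least two. Then the one-point lift along $\kappa$ has distortion $\simeq E_1$.
\end{theorem}

\begin{proof}
The upper bound is Lemma \ref{upper}. Since $\pi$ is generated by simple loops, some simple closed curve in $X$ has nontrivial image in the deck group. This curve is isotopic to a boundary circle of a compact $\pi_1$-injective pair of pants $Y \subset X$. After an isotopy of $X$ we may assume that $p$ is interior to $Y$.

Let $\hat Y$ be the component of $\kappa^{-1}(Y)$ containing $\tilde p$. The cover is regular, so $\hat Y \rightarrow Y$ has degree at least two and $\chi(\hat Y) \leq -2$. Hence there is a homeomorphism $\psi$ of $\hat Y$ that fixes $\partial \hat Y$ and $\tilde p$ pointwise and is isotopic on the interior of $\hat Y$ to a pseudo-Anosov map. Extend $\psi$ to $\tilde S$ by the identity.

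Let $y \in \pi_1(\hat Y,\tilde p)$ be an essential nonperipheral simple loop, and put $w_N = \psi_*^N(y)$. Give the interior of $\hat Y$ the metric lifted from $Y$. Then $\ell(w_N)$ is the length of the geodesic in the class of $\psi^N(y)$, and this grows exponentially in $N$. By Lemma \ref{long}, $|\Push_p(w_N)|$ grows at least exponentially. On the other hand, by Lemma \ref{injective} and (\ref{conj}),
\[ \lambda(\Push_p(w_N)) = \psi^N \Push_{\tilde p}(y)\, \psi^{-N}, \]
which has length $O(N)$.
\end{proof}

Theorem \ref{theorem3} follows. The condition $2g+n \geq 4$ says that $\chi(X)<0$. If $\tilde\pi$ is a proper characteristic subgroup of finite index, for example the kernel of $\pi \rightarrow H_1(X;\mathbb{Z}/2)$, then $L = \Mod(S,Q,p)$. This group contains $\PMod(S,P)$ with finite index.

\section{Towers of Double Covers and Distortion of Finite Index Subgroups}

In the proof of Theorem \ref{exponential} the conjugating element was a power of a fixed map. We now take it to be a push of a second marked point, and we shorten that push by a further one-point lift. The construction takes place in an annulus with two marked points.

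Let $A = \{ \zeta \in \mathbb{C} : 1/2 \leq |\zeta| \leq 2 \}$, with marked points $b=1$ and $p=-1$. Put $Y = A \setminus \{b\}$, a sphere with three holes. Pushing $p$ gives a homomorphism $\Push : \pi_1(Y,p) \rightarrow \PMod(A)$. The involution $\sigma(\zeta) = -1/\zeta$ preserves orientation, exchanges the two boundary circles, and exchanges $b$ and $p$.

\begin{lemma} \label{symmetry}
Suppose that $u$ lies in the commutator subgroup of $\pi_1(Y,p)$. Then $\sigma \Push(u) \sigma^{-1} = \Push(u)$ in $\PMod(A)$.
\end{lemma}

\begin{proof}
Collapsing the boundary circles to marked points maps $\PMod(A)$ onto the pure mapping class group of a sphere with four marked points. The kernel is generated by the two boundary twists, so it is central. The map $\sigma$ becomes a hyperelliptic involution of that sphere, and such an involution commutes with all pure mapping classes. Hence $h \mapsto h^{-1}\sigma h \sigma^{-1}$ takes values in the center of $\PMod(A)$. It is therefore a homomorphism to an abelian group, and it vanishes on the commutator subgroup.
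\end{proof}

Let $\hat A \rightarrow A$ be the connected double cover, let $\hat Y$ be the preimage of $Y$, and let $\hat p$ be one of the preimages of $p$. We regard $\pi_1(\hat Y,\hat p)$ as a subgroup of $\pi_1(Y,p)$. The interior of $\hat Y$ is a sphere with four punctures, and we give it the hyperbolic metric lifted from $Y$. For $v \in \pi_1(\hat Y,\hat p)$, the number $\ell(v)$ is then also the length of the corresponding geodesic in $\hat Y$.

Fix an orientation preserving embedding $\iota$ of $A$ into the interior of $\hat A$ such that $\iota$ is a homotopy equivalence, $\iota(\{b,p\})$ is the preimage of $b$, and $\hat p \notin \iota(A)$. For $u \in \pi_1(Y,p)$, let $\beta_u$ be the extension of $\iota \Push(u) \iota^{-1}$ to $\hat A$ by the identity. It fixes $\hat p$ and both preimages of $b$, so it acts on $\pi_1(\hat Y,\hat p)$.

Fix also an element $x$ of the commutator subgroup of $\pi_1(\hat Y,\hat p)$ whose geodesic \textit{fills} $\hat Y$, that is, crosses every simple closed geodesic. Such elements exist. Indeed, if $v$ fills and $v'$ does not commute with $v$, then for large $j$ the geodesic of $[v^j,v']$ follows that of $v$ closely for more than a full turn, and so it fills too.

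Given positive integers $m$ and $N$, define
\begin{equation} \label{recursion}
u_0 = x^N, \qquad u_{j+1} = (\beta_{u_j})_*(x^m).
\end{equation}
Each $u_j$ lies in the commutator subgroup of $\pi_1(\hat Y,\hat p)$, and hence in that of $\pi_1(Y,p)$.

We will use the elementary inequality
\begin{equation} \label{towerineq}
E_j(s+t) \geq e^t E_j(s) \qquad (j \geq 1,\ s,t \geq 0).
\end{equation}

\begin{lemma} \label{growth}
Suppose that $j \geq 1$. There is $\epsilon>0$ such that $\ell(u_j) \geq E_j(\epsilon N)$ for all $m$ and all sufficiently large $N$.
\end{lemma}

\begin{proof}
Claim: There is $\theta>0$ such that $\ell((\beta_u)_* x) \geq \theta\, e^{\ell(u)/2}$ for all $u \in \pi_1(Y,p)$.

The surface $\hat Y$ is obtained from $\iota(Y \setminus \{p\})$ by adding two collars. So $\iota$ identifies the curves of $Y \setminus \{p\}$ with those of $\hat Y$. It preserves intersection numbers and carries the action of $\Push(u)$ to that of $\beta_u$. Let $c_1,c_2$ be the curves of Lemma \ref{slopes}, regarded as curves in $\hat Y$, and choose $r,s$ with $i(\beta_u c_r, c_s) \geq e^{\ell(u)/2}$.

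By the collar lemma there is $\theta_1>0$ such that $\ell(v) \geq \theta_1\, i(v,c_t)$ for all closed curves $v$ in $\hat Y$ and $t=1,2$. The functions $i(x,\cdot)$ and $i(c_t,\cdot)$ extend to continuous homogeneous functions on compactly supported measured laminations \cite{Bon}. Since $x$ fills, the first is positive on every nonzero lamination. The space of projective measured laminations is compact, so there is $\theta_2>0$ with $i(x,c) \geq \theta_2\, i(c_t,c)$ for all simple closed curves $c$ and $t=1,2$. Therefore
\[ \ell((\beta_u)_*x) \geq \theta_1\, i(x, \beta_u^{-1}c_s) \geq \theta_1\theta_2\, i(c_r,\beta_u^{-1}c_s) = \theta_1\theta_2\, i(\beta_u c_r, c_s). \]
This proves the claim.

Since $\ell(v^m) = m\,\ell(v)$, the claim gives $\ell(u_{j+1}) \geq \theta\, e^{\ell(u_j)/2}$. As $\ell(u_0) = N\ell(x)$ and $\ell(x)>0$, the lemma holds for $j=1$. If it holds for $j$ with constant $\epsilon$, then (\ref{towerineq}) gives $\ell(u_j) \geq e^{\epsilon N/2}E_j(\epsilon N/2)$. Hence $\ell(u_{j+1}) \geq E_{j+1}(\epsilon N/2)$ for large $N$.
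\end{proof}

A \textit{marked annulus} in $(S,P)$ is an orientation preserving embedding $f : A \rightarrow S$ with $f^{-1}(P) = \{b,p\}$. Extension by the identity gives a homomorphism $f_\# : \PMod(A) \rightarrow \PMod(S,P)$, which takes $\Push(u)$ to $\Push_{f(p)}(f_*u)$.

A {\bf tower} of height $k \geq 0$ over $f$ consists of marked surfaces $(S_j,P_j)$ and points $b_j,p_j \in P_j$ for $0 \leq j \leq k$, together with branched double covers $\kappa_j : S_{j+1} \rightarrow S_j$ for $0 \leq j<k$, subject to the following conditions.

\medskip
(i) $(S_0,P_0) = (S,P)$, $b_0 = f(b)$ and $p_0 = f(p)$.

(ii) The preimage of $f(A)$ in each $S_j$ is connected. The branch values of $\kappa_j$ lie in $P_j$ and outside this preimage.

(iii) $\kappa_j^{-1}(b_j) = \{b_{j+1},p_{j+1}\}$, and $P_{j+1} = \kappa_j^{-1}(P_j \setminus \{p_j\}) \cup \{\hat p_j\}$, where $\hat p_j$ is one of the two preimages of $p_j$.
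\medskip

Suppose that $k \geq 1$. By (ii), the boundary circles of $f(A)$ do not lift to closed curves in $S_1$. So they are not null-homotopic in $S \setminus (P \setminus \{p_0\})$, and $f(Y)$ is $\pi_1$-injective in this surface. In particular this surface has negative Euler characteristic. By (iii), the Euler characteristic of $S_j \setminus (P_j \setminus \{p_j\})$ doubles at each step. Thus the one-point lift along $\kappa_j$ at $p_j$,
\[ \lambda_j : L_j \rightarrow \Mod(S_{j+1},P_{j+1}), \]
is defined for every $j<k$. Put
\[ K_k = \PMod(S_k,P_k), \qquad K_j = \lambda_j^{-1}(K_{j+1}) \cap \PMod(S_j,P_j). \]
Each $K_j$ has finite index in $\Mod(S_j,P_j)$. We call
\[ \phi = \lambda_{k-1} \circ \cdots \circ \lambda_0 : K_0 \rightarrow \PMod(S_k,P_k) \]
the \textit{homomorphism of the tower}. For $k=0$ it is the identity.

\begin{lemma} \label{towerupper}
Suppose that $\phi$ is the homomorphism of a tower of height $k$. Then $\phi$ is injective and $\delta_\phi \preceq E_k$.
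\end{lemma}

\begin{proof}
Each $\lambda_j$ is injective by Lemma \ref{injective}. Let $h \in K_0$ with $|\phi(h)| \leq N$. Apply Lemma \ref{upper} to $\lambda_{k-1},\dots,\lambda_0$ in turn, and use (\ref{towerineq}) to absorb the constants. This gives $|h| \leq E_k(CN+C)$ for a constant $C$.
\end{proof}

In the next lemma the elements $h_N$ depend on $f$, $k$ and $m$, but not otherwise on the tower. We will need this in Section 4.

\begin{lemma} \label{short}
Suppose that $\phi$ is the homomorphism of a tower of height $k$ over $f$. There is a positive integer $m_0$ with the following property. Let $m$ be a positive multiple of $m_0$, let $u_k$ be given by (\ref{recursion}), and put $h_N = f_\#(\Push(u_k))$. Then $h_N \in K_0$ for all $N$, and $|\phi(h_N)| = O(N)$.
\end{lemma}

\begin{proof}
We use induction on $k$. If $k=0$, then $h_N$ is the $N$th power of a fixed element, and the statement is clear.

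Let $k \geq 1$. By (ii), $f$ lifts to an embedding $\hat f : \hat A \rightarrow S_1$, and we choose the lift with $\hat f(\hat p) = \hat p_0$. Then $\hat f \iota$ is a marked annulus in $(S_1,P_1)$, and it takes $\{b,p\}$ to $\{b_1,p_1\}$. Let $f'$ be whichever of $\hat f \iota$ and $\hat f \iota \sigma$ takes $p$ to $p_1$. The levels $1,\dots,k$ of the given tower form a tower of height $k-1$ over $f'$. Its homomorphism $\phi'$ has domain $K_1$, and $\phi = \phi' \circ \lambda_0$. Put
\[ \beta = (\hat f \iota)_\#(\Push(u_{k-1})), \qquad \eta = \Push_{\hat p_0}(\hat f_* x). \]
By Lemma \ref{symmetry}, $\beta = f'_\#(\Push(u_{k-1}))$ for either choice of $f'$.

Let $m_0$ be a multiple of the integer that the induction hypothesis provides for $\phi'$, chosen so that also $\eta^{m_0} \in K_1$. This is possible because $K_1$ has finite index. If $m$ is a multiple of $m_0$, then $\eta^m \in K_1$, $\beta \in K_1$ and $|\phi'(\beta)| = O(N)$.

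The class $\beta$ is the extension of $\hat f \beta_{u_{k-1}} \hat f^{-1}$ by the identity. By (\ref{recursion}), $\beta_*(\hat f_* x^m) = \hat f_* u_k$. So Lemma \ref{injective} and (\ref{conj}) give
\[ \lambda_0(h_N) = \Push_{\hat p_0}(\hat f_* u_k) = \beta\, \eta^m \beta^{-1} \in K_1 . \]
Since $h_N$ is pure, it follows that $h_N \in K_0$. Finally, $\eta^m$ does not depend on $N$, so
\[ |\phi(h_N)| \leq 2|\phi'(\beta)| + |\phi'(\eta^m)| = O(N). \]
\end{proof}

\begin{theorem} \label{tower}
Suppose that $\phi$ is the homomorphism of a tower of height $k \geq 1$. Then $\delta_\phi \simeq E_k$.
\end{theorem}

\begin{proof}
The upper bound is Lemma \ref{towerupper}. Let $h_N$ be as in Lemma \ref{short}, so that $|\phi(h_N)| = O(N)$. Since $f(Y)$ is $\pi_1$-injective, Lemma \ref{long} and Lemma \ref{growth} give constants $C$ and $\epsilon>0$ such that
\begin{equation} \label{lower}
C|h_N| + C \geq \ell(u_k) \geq E_k(\epsilon N)
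\end{equation}
for large $N$. Hence $E_k \preceq \delta_\phi$.
\end{proof}

\noindent {\it Proof of Theorem \ref{theorem1}.}\quad By Theorem \ref{tower}, it is enough to construct a tower of height $k$.

If $g \geq 1$ and $n \geq 2$, choose a marked annulus $f$ with nonseparating core, and a homomorphism $\omega : \pi_1(S) \rightarrow \mathbb{Z}$ with value $1$ on the core. If $g=0$ and $n \geq 4$, choose $a,z \in P$ and a marked annulus $f$ that separates $a$ from $z$. In this case let $\omega : \pi_1(S \setminus \{a,z\}) \rightarrow \mathbb{Z}$ be the isomorphism with value $1$ on the core.

Let $S_j \rightarrow S$ be the cyclic cover of degree $2^j$ defined by $\omega$, which in the second case is branched over $a$ and $z$. Let $\kappa_j : S_{j+1} \rightarrow S_j$ be the induced double cover. Define $b_j$, $p_j$ and $P_j$ by (i) and (iii), making the choices arbitrarily. Condition (ii) holds because $\omega$ has value $1$ on the core.

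In the first case $S_k$ has genus $2^k(g-1)+1$, and $|P_{j+1}| = 2|P_j|-1$. In the second case $S_k$ is a sphere, and $|P_{j+1}| = 2|P_j|-3$. This gives the stated values for $(S',P') = (S_k,P_k)$. \hfill$\square$\medskip

\noindent {\it Proof of Corollary \ref{corollary4}.}\quad Let $\phi : K \rightarrow \Mod(S',P')$ be given by Theorem \ref{theorem1}. Let $\Sigma \rightarrow S'$ be the regular branched cover with deck group $\Delta = H_1(S' \setminus P';\mathbb{Z}/3)$. Every point of $P'$ is a branch value, and $\Sigma$ has genus at least two.

Choose a torsion-free subgroup of finite index in $N(\Delta) \leq \Mod(\Sigma)$. By Theorem \ref{covers}, it projects isomorphically onto a finite index subgroup of $\Mod(S',P')$, and the inverse isomorphism is a quasi-isometric embedding into $\Mod(\Sigma)$. Composing this embedding with a suitable restriction of $\phi$ proves the first case.

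The mapping class group of the closed surface of genus two, modulo the hyperelliptic involution, is the mapping class group of a sphere with six marked points \cite{BH}. So these two groups have isomorphic finite index subgroups, and the second case follows from the first. \hfill$\square$\medskip

\noindent {\bf Remark:} Pulling back complex structures along $S_k \rightarrow S$ gives a $\phi$-equivariant holomorphic map from the Teichm\"uller space of $(S,P)$ to that of $(S_k,P_k)$. The proof of Lemma \ref{long} also bounds from below the Teichm\"uller distance by which $h_N$ moves a base point. So, for some $\epsilon>0$ and all large $N$, this map sends a pair of points at distance at least $E_k(\epsilon N)$ to a pair at distance $O(N)$.

\section{Extending Distorted Injections to Pure Mapping Class Groups}

An injection of a finite index subgroup induces an injection of the whole group into a wreath product. This can destroy distortion, because an element has to be short in every coordinate at once. We avoid the difficulty by applying Lemma \ref{short} to several towers over the same marked annulus.

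Let $F'$ be a union of disjoint compact subsurfaces of a marked surface $(\Sigma,R)$, none of which is a disk with at most one marked point or an unmarked annulus. Suppose that no complementary component is of one of these types either. Then the product of the mapping class groups of the components of $F'$ injects into $\Mod(\Sigma,R)$, see \cite[Section 3.6]{FM}. This injection is a quasi-isometric embedding, by the distance formula of Masur and Minsky \cite{MM}. We use these two facts below without further comment.

The next lemma is the construction of Bridson \cite{Br}, with marked points allowed. Here $M \wr H$ denotes the regular wreath product $M^H \rtimes H$.

\begin{lemma} \label{wreath}
Suppose that $F'$ is a compact, connected, oriented surface with one boundary component and at least two marked points, and that $H$ is a finite group. Then $\Mod(F') \wr H$ embeds quasi-isometrically, as a subgroup, in the mapping class group of a closed surface with marked points.
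\end{lemma}

\begin{proof}
Let $H$ act freely, preserving orientation, on a closed connected surface of genus at least two. Remove the interiors of an $H$-orbit of disjoint disks and equivariantly glue in a copy of $F'$ along each new boundary circle. This gives a marked surface $(\Sigma,R)$ on which $H$ permutes the copies of $F'$ freely. We obtain a homomorphism $\Mod(F') \wr H \rightarrow \Mod(\Sigma,R)$.

Its restriction to the finite index subgroup $\Mod(F')^H$ is an injective quasi-isometric embedding. An element outside this subgroup moves marked points from one copy of $F'$ to another, so its image is nontrivial.
\end{proof}

\begin{theorem} \label{last}
Suppose that $F$ is a compact, connected, oriented surface with one boundary component and at least three marked points, and that $k \geq 1$. Then there is an injective homomorphism $\Phi : \PMod(F) \rightarrow \Mod(\Sigma,R)$ with $\delta_\Phi \simeq E_k$, for some closed surface $\Sigma$ and finite set $R \subset \Sigma$.
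\end{theorem}

\begin{proof}
Put $G = \PMod(F)$. Glue to $F$ a disk $D$ with two marked points $z$ and $z'$, and call the resulting closed marked surface $(S,P)$. Then $G$ is an undistorted subgroup of $\PMod(S,P)$.

Choose a marked point $a \in F$ and a marked annulus $f$ in the interior of $F$, such that one component of $S \setminus f(A)$ is an open disk meeting $P$ only in $a$. Let $\omega : \pi_1(S \setminus \{a,z\}) \rightarrow \mathbb{Z}$ be a homomorphism with value $1$ on a small loop around $a$. As in the proof of Theorem \ref{theorem1}, the cyclic branched covers of degree $2^j$ defined by $\omega$ give a tower of height $k$ over $f$. Let $\phi : K_0 \rightarrow \PMod(S_k,P_k)$ be its homomorphism.

Each cover $S_j \rightarrow S$ is totally ramified over $a$ and $z$, and it is unbranched elsewhere. In particular the preimage $D_j$ of $D$ in $S_j$ is a disk, and all preimages of $z'$ are marked. Let $F_k$ be the closure of $S_k \setminus D_k$, with marked points $P_k \cap F_k$. We regard $\Mod(F_k)$ as an undistorted subgroup of $\Mod(S_k,P_k)$.

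\medskip
Claim 1: $\phi(K_0 \cap G) \leq \Mod(F_k)$.

Represent an element of $K_0 \cap G$ by a homeomorphism that is the identity on $D$. Its lift to $S_1$ restricts to a deck transformation of $D_1 \rightarrow D$. The lift is pure, so it fixes both preimages of $z'$. Hence it is the identity on $D_1$. The same argument applies at each level, and the claim follows.

\medskip
Claim 2: For each $t \in G$, the map $h \mapsto \phi(tht^{-1})$, defined on $t^{-1}K_0t$, is the homomorphism of a tower of height $k$ over $f$.

Represent $t$ by a homeomorphism fixing $P$ pointwise. Replace $\kappa_0$ by $t^{-1}\kappa_0$ and keep all the other data of the tower. Conditions (i) and (iii) still hold. The new covers $S_j \rightarrow S$ are again totally ramified over $a$ and $z$ and unbranched elsewhere. The core of $f(A)$ bounds a disk that contains $a$ and not $z$, so condition (ii) holds as well. A homeomorphism of $S_1$ covers $h$ with respect to $t^{-1}\kappa_0$ if and only if it covers $tht^{-1}$ with respect to $\kappa_0$. This proves the claim.

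\medskip
Let $K = G \cap \bigcap_{t \in G} t^{-1}K_0t$. This is a normal subgroup of finite index in $G$. Let $H = G/K$, and let $T$ be a set of coset representatives containing $1$. Then $K = G \cap \bigcap_{t \in T} t^{-1}K_0t$. The Kaloujnine--Krasner embedding $G \rightarrow K \wr H$ takes $h \in K$ to the tuple $(tht^{-1})_{t \in T}$. Apply $\phi$ in each coordinate, and then use Claim 1 and Lemma \ref{wreath}. We obtain an injective homomorphism
\[ \Phi : G \longrightarrow \Mod(F_k) \wr H \longrightarrow \Mod(\Sigma,R). \]
For $h \in K$, the length $|\Phi(h)|$ is comparable, up to multiplicative and additive constants, to
\[ \max_{t \in T}\, |\phi(tht^{-1})|, \]
where these lengths are taken in $\Mod(S_k,P_k)$.

The coordinate $t=1$, Lemma \ref{towerupper} and the fact that $G$ is undistorted in $\Mod(S,P)$ now give $\delta_\Phi \preceq E_k$.

For the lower bound, apply Lemma \ref{short} to the towers of Claim 2 for all $t \in T$. Choose $m$ divisible by each of the finitely many integers $m_0$ that arise. The elements $h_N = f_\#(\Push(u_k))$ are the same for all these towers, and they are supported in $F$. So $h_N \in K$ and $|\phi(th_Nt^{-1})| = O(N)$ for every $t \in T$. Hence $|\Phi(h_N)| = O(N)$. The inclusion of $G$ in $\Mod(S,P)$ is Lipschitz, so (\ref{lower}) holds for the word length in $G$ with a larger constant $C$. Therefore $E_k \preceq \delta_\Phi$.
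\end{proof}

This proves Theorem \ref{theorem2}. When $F$ is a disk, $\PMod(F)$ is a pure braid group on at least three strands.

Two cases are not decided here. For $g \geq 2$ and $n=1$ we obtain only exponential distortion. Lifting to an unbranched regular cover and marking a nonempty set of preimages of the marked point cannot give more, since forgetting all but one of them yields a one-point lift, to which Lemma \ref{upper} applies. For $g \geq 3$ and $n=0$ there is no point to push, and our method produces no distorted injection.

\end{document}
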